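\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\bL}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ov}{\overline}

\begin{document}
\title{Cobordism of toric varieties via Cox coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic cobordism, toric varieties, Cox construction}
\subjclass[2020]{Primary 14C25; Secondary 14M25, 19E15}

\begin{abstract}
We give a short proof of the presentations, due to Krishna and Uma, of the
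equivariant and the ordinary cobordism rings of a smooth toric variety.
Both follow from one computation in ordinary cobordism, carried out on a
variety which is an open subset of a vector bundle in two ways.
\end{abstract}
\maketitle

\section{Introduction}
We work over a field $k$ of characteristic zero and, as in \cite{KU}, all
varieties are quasi-projective over $k$. The algebraic cobordism
$\Omega^*(-)$ of Levine and Morel \cite{LM} attaches to a smooth variety a
graded algebra over the Lazard ring $\bL$. Its equivariant version was
constructed by Deshpande \cite{DD} and Krishna \cite{Kr1}, on the model of
the equivariant Chow groups of Totaro \cite{To} and Edidin--Graham \cite{EG}.

Krishna and Uma \cite{KU} determined both rings for every smooth toric
variety. The topological counterpart, for toric manifolds, is due to
Buchstaber and Ray \cite{BR}. The proof in \cite{KU} constructs specialization
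maps by deformation to the normal cone, establishes a decomposition theorem of
the type found by Vezzosi and Vistoli \cite{VV}, and then argues by induction
on the fan. A comparison theorem from \cite{Kr2} leads from the equivariant
ring to the ordinary one. Annala \cite{An} later treated all oriented
Borel--Moore homology theories with localization. He too develops the
equivariant theory, proves a decomposition theorem in it, and then passes to
the ordinary groups. For an extension to the operational cobordism of singular
toric varieties see \cite{GK}, and for a recent application to matroids see
\cite{GP}.

The purpose of this paper is to obtain the two theorems of \cite{KU} without
any of these steps. We compute the ordinary cobordism ring of each of the
mixed quotients which occur in the definition of the equivariant cobordism.
The first of these quotients is the toric variety itself, and the limit over
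all of them is the equivariant ring. Nothing about equivariant cobordism is
used beyond its definition.

To state the results, we fix a split torus $T$ of rank $n$, with cocharacter
lattice $M$ and character lattice $M^{\vee}$, and a basis
$\chi_1, \dots, \chi_n$ of $M^{\vee}$. Let $X = X(\Delta)$ be the toric variety
of a smooth fan $\Delta$ in $M_{\R}$. The fan need not be complete, and its rays
need not span $M_{\R}$. We write $\Delta_1$ for the set of rays, $v_{\rho} \in M$
for the primitive vector of a ray $\rho$, and $V_{\rho} \subset X$ for the
corresponding smooth invariant divisor. Let $\Delta^0_1$ consist of the sets of
rays which do not lie in a common cone.

Let $\bL[t]$ and $\bL[[t]]$ be the polynomial ring and the graded power series
ring in variables $t_{\rho}$ ($\rho \in \Delta_1$) of degree one. An element of
$\bL[[t]]$ is thus a finite sum of homogeneous power series. In either ring,
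$I_{\Delta}$ denotes the ideal generated by the monomials
$\prod_{\rho \in J} t_{\rho}$ with $J \in \Delta^0_1$. For $\chi \in M^{\vee}$, put
\[
\theta_{\chi} = {\sum_{\rho \in \Delta_1}}^{\!F} \,
[\langle \chi, v_{\rho} \rangle]_F \, t_{\rho},
\]
where the sum and the multiples are formed with the universal formal group law
$F$. This series may also be read in any quotient of $\bL[t]$ in which the
variables are nilpotent. Finally, let
$S = \Omega^*_T(k) = \bL[[s_1, \dots, s_n]]$, where $s_i$ is the first Chern
class of $\chi_i$. We make $\bL[[t]]$ an $S$-algebra by the substitution
$s_i \mapsto \theta_{\chi_i}$.

\begin{thm}[{\cite[Theorem~1.1]{KU}}]\label{thm:EQ}
There is an isomorphism of graded $S$-algebras
\[
\Psi_X : \bL[[t]]/I_{\Delta} \xrightarrow{\cong} \Omega^*_T(X)
\]
which takes $t_{\rho}$ to the equivariant fundamental class of $V_{\rho}$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.2]{KU}}]\label{thm:ORD}
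Sending $t_{\rho}$ to $[V_{\rho}]$ gives an isomorphism of graded $\bL$-algebras
\[
\ov{\Psi}_X : \frac{\bL[t]}
{I_{\Delta} + (t_{\rho}^{n+1} \mid \rho \in \Delta_1) +
(\theta_{\chi} \mid \chi \in M^{\vee})} \xrightarrow{\cong} \Omega^*(X).
\]
\end{thm}

The closest precedent for our argument is the computation of the Chow ring of
a toric stack by Edidin and More \cite[Proposition~2.2]{EM}, who apply
equivariant excision to the quotient construction of Cox \cite{Cox}. Chow rings
of quotients of open subsets of representations were studied earlier by
Ellingsrud and Str{\o}mme \cite{ES}. We also use the double fibration trick of
Bogomolov, familiar from \cite{To} and \cite{EG}. A direct transcription of
\cite{EM} to cobordism would need the localization sequence for a theory
defined by an inverse system which does not stabilize. It would also need the
cobordism of the classifying space of Cox's group, which can be disconnected.
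Two observations remove these needs. First, $X$ and all its mixed quotients
are quotients of complements of coordinate subspaces by one and the same split
torus. Second, a single double fibration of finite dimension computes the whole
cobordism ring of such a quotient. The relations $t_{\rho}^{n+1}$ in
Theorem~\ref{thm:ORD} then appear as the relations of a product of copies of
$\P^n$.

The paper is organized as follows. Section~\ref{section:AC} lists the facts
that we take from \cite{LM} and defines equivariant cobordism.
Section~\ref{section:PRELIM} contains the double fibration argument, and
Section~\ref{section:MIXED} applies it to the mixed quotients of $X$.
Theorems~\ref{thm:EQ} and~\ref{thm:ORD} are read off in
Sections~\ref{section:SR} and~\ref{section:ORD}.

\section{Recollection of algebraic cobordism}\label{section:AC}

\subsection{Basic properties}
For a variety $Z$, the group $\Omega_i(Z)$ is generated by classes
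$[Z' \to Z]$ of projective maps from smooth irreducible varieties of dimension
$i$. For $Y$ smooth and equi-dimensional, one puts
$\Omega^i(Y) = \Omega_{\dim Y - i}(Y)$. This is a contravariant functor to
commutative graded algebras over $\Omega^*(k) = \bL$, and $\bL$ is concentrated
in degrees $\le 0$. We need the following standard facts.

\begin{thm}[Levine--Morel \cite{LM}]\label{thm:Basic}
Let $Y$ be a smooth equi-dimensional variety.
\begin{enumerate}
\item[(i)] {\sl Dimension:} $\Omega^i(Y) = 0$ for $i > \dim Y$.
\item[(ii)] {\sl Homotopy:} For a vector bundle $E \to Y$, the pull-back
$\Omega^*(Y) \to \Omega^*(E)$ is an isomorphism.
\item[(iii)] {\sl Localization:} For a smooth closed subvariety
$\iota : Z \hookrightarrow Y$ of codimension $c$, the sequence
\[
\Omega^{*-c}(Z) \xrightarrow{\iota_*} \Omega^*(Y) \to \Omega^*(Y \setminus Z)
\to 0
\]
is exact, and $\iota_* \iota^*(y) = y \cdot [Z]$ for $y \in \Omega^*(Y)$.
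\item[(iv)] {\sl Chern classes:} Line bundles have classes
$c_1(L) \in \Omega^1(Y)$, compatible with pull-back, such that
$c_1(L \otimes L') = F(c_1(L), c_1(L'))$. If sections of $L_1, \dots, L_r$ cut out
smooth divisors which meet transversally, with (possibly empty) intersection
$Z$, then $[Z] = c_1(L_1) \cdots c_1(L_r)$.
\item[(v)] {\sl Projective spaces:}
$\Omega^*((\P^m)^d) = \bL[t_1, \dots, t_d]/(t_1^{m+1}, \dots, t_d^{m+1})$, where
$t_a$ is the first Chern class of $\sO(1)$ on the $a$-th factor.
\item[(vi)] {\sl Generalized degree formula} \cite[Theorem~4.4.7]{LM}{\sl :}
For any variety $Z$, possibly singular or reducible, the $\bL$-module
$\Omega_*(Z)$ is generated by classes $[Z' \to Z]$ with $\dim Z' \le \dim Z$.
\end{enumerate}
\end{thm}

The coniveau filtration $\sF^j\Omega^*(Y)$ is the sum of the images of
$\Omega_*(Z)$ over the closed subsets $Z \subset Y$ of codimension at least $j$.
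It satisfies
\begin{equation}\label{eqn:coniveau}
\sF^j\Omega^*(Y) = \bL \cdot \Omega^{\ge j}(Y).
\end{equation}
Indeed, a cycle of degree at least $j$ has image of codimension at least $j$,
and the opposite inclusion is (vi). This is our only use of (vi), and it is
not needed for Theorem~\ref{thm:ORD}.

\subsection{Equivariant cobordism}
For $j \ge 1$, let $T$ act on $E_j = (\A^j \setminus 0)^n$, scaling the $i$-th
factor by $\chi_i$. Then $E_j$ is a Zariski locally trivial $T$-torsor over
$B_j = (\P^{j-1})^n$. For a smooth $T$-variety $Y$, the {\sl mixed quotient}
$Y_j = (Y \times E_j)/T$ by the diagonal action is a smooth variety, and it is a
locally trivial bundle over $B_j$ with fibre $Y$. Since $E_1 = T$, the map
$[y, s] \mapsto s^{-1}y$ identifies $Y_1$ with $Y$. For this choice of good
pairs, the definition of \cite{DD, Kr1}, which is the one used in \cite{KU},
reads
\begin{equation}\label{eqn:def}
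\Omega^*_T(Y) = \bigoplus_{i \in \Z} \ \varprojlim_j \
\Omega^i(Y_j)/\sF^j\Omega^i(Y_j).
\end{equation}
The transition maps are the restrictions along $Y_j \subset Y_{j+1}$. The
equivariant fundamental class of a smooth invariant closed subvariety
$V \subset Y$ is the compatible system $([V_j])_j$.

When $Y$ is a point, Theorem~\ref{thm:Basic}(v) and \eqref{eqn:coniveau} give
$S = \bL[[s_1, \dots, s_n]]$, where $s_i$ is the class $c_1(\sO(1))$ of the $i$-th
factor of $B_j$. In general, the $S$-algebra structure of $\Omega^*_T(Y)$ comes
from the projections $Y_j \to B_j$.

\section{Preliminary results}\label{section:PRELIM}
Let $E = L_1 \oplus \dots \oplus L_r$ be a sum of line bundles on a smooth
variety $Y$. The $i$-th coordinate $x_i$ on $E$ is a section of the pull-back of
$L_i$. For a family $\sJ$ of subsets of $\{1, \dots, r\}$, we set
\[
E(\sJ) = E \setminus \bigcup_{J \in \sJ} \{x_i = 0 \text{ for all } i \in J\}.
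\]
When $Y$ is a point, this defines an open subset $\A^r(\sJ)$ of $\A^r$.

\begin{lem}\label{lem:remove}
The pull-back $\Omega^*(Y) \to \Omega^*(E(\sJ))$ is surjective, and its kernel
is the ideal generated by the products $\prod_{i \in J} c_1(L_i)$ with $J \in \sJ$.
\end{lem}
\begin{proof}
By homotopy and localization, $\Omega^*(Y)$ maps onto the cobordism ring of any
open subset of any vector bundle over $Y$. We find the kernel by induction on
$\sJ$. For the empty family it is zero, by homotopy.

Adding a set $J$ to $\sJ$ removes from $E(\sJ)$ the smooth closed subvariety
$\iota : Z \hookrightarrow E(\sJ)$ where the $x_i$ with $i \in J$ vanish. As $Z$
is open in the vector bundle $\bigoplus_{i \notin J} L_i$, the map
$\Omega^*(Y) \to \Omega^*(Z)$ is onto, and hence so is $\iota^*$. By
Theorem~\ref{thm:Basic}(iii), removing $Z$ therefore divides
$\Omega^*(E(\sJ))$ by the ideal generated by $[Z]$. By
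Theorem~\ref{thm:Basic}(iv), $[Z]$ is the pull-back of
$\prod_{i \in J} c_1(L_i)$.
\end{proof}

Let $G = \G_m^d$, with coordinate characters $\epsilon_1, \dots, \epsilon_d$. By a
torsor we mean a Zariski locally trivial one. A $G$-torsor $P \to Y$ and a
character $w = \sum_a b_a \epsilon_a$ determine the line bundle
$L_P(w) = (P \times \A^1)/G$ on $Y$, where $g(p, z) = (gp, w(g)z)$. Its sections
are the functions $f$ on $P$ with $f(gp) = w(g)f(p)$, and
$L_P(w + w') = L_P(w) \otimes L_P(w')$. We write
\[
\ell(w) = [b_1]_F \, t_1 +_F \dots +_F [b_d]_F \, t_d.
\]

\begin{prop}\label{prop:double}
Let $G$ act diagonally on $\A^r$ with characters $w_1, \dots, w_r$. Suppose that
$P = \A^r(\sJ)$ is a $G$-torsor over a smooth variety $Y$ of dimension $m$. Then
there is an isomorphism of graded $\bL$-algebras
\[
\frac{\bL[t_1, \dots, t_d]}
{(t_1^{m+1}, \dots, t_d^{m+1}) +
\left(\prod_{i \in J} \ell(w_i) \mid J \in \sJ\right)}
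\xrightarrow{\cong} \Omega^*(Y)
\]
which takes $\ell(w)$ to $c_1(L_P(w))$ for every character $w$.
\end{prop}
\begin{proof}
Consider the standard $G$-torsor $Q = (\A^{m+1} \setminus 0)^d$ over
$B = (\P^m)^d$. Here $L_Q(\epsilon_a)$ is the bundle $\sO(1)$ of the $a$-th factor,
so that $c_1(L_Q(w)) = \ell(w)$ in
$\Omega^*(B) = \bL[t_1, \dots, t_d]/(t_1^{m+1}, \dots, t_d^{m+1})$. We apply
Lemma~\ref{lem:remove} to the two projections
\[
Y \xleftarrow{\ \alpha \ } W = (P \times Q)/G \xrightarrow{\ \beta \ } B.
\]

Over $Y$, the variety $W$ is the associated bundle with fibre $Q$. It is
obtained from $\bigoplus_a L_P(\epsilon_a)^{\oplus (m+1)}$ by removing, for each
$a$, the locus where the $a$-th block of $m+1$ coordinates vanishes. Thus
$\alpha^*$ is onto, and its kernel is generated by the classes
$c_1(L_P(\epsilon_a))^{m+1}$. These vanish because $\dim Y = m$. Hence $\alpha^*$
is an isomorphism.

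Over $B$, the variety $W$ is the associated bundle with fibre $P$, that is,
$W = \left(\bigoplus_i L_Q(w_i)\right)(\sJ)$. Thus $\beta^*$ is onto, and its
kernel is generated by the products $\prod_{i \in J} \ell(w_i)$ with $J \in \sJ$.

The torsor $P \times Q \to W$ is the pull-back of both $P$ and $Q$, and so
$\alpha^* L_P(w) \cong \beta^* L_Q(w)$. Therefore $(\alpha^*)^{-1} \circ \beta^*$
induces the required isomorphism.
\end{proof}

\section{Mixed quotients of toric varieties}\label{section:MIXED}
We return to $X = X(\Delta)$, and refer to \cite{Fu} for the dictionary between
fans and toric varieties. We identify a cone $\sigma$ with its set of rays and
write $U_{\sigma} \subset X$ for its affine chart. Following Cox \cite{Cox}, put
\[
G = \G_m^{\Delta_1}, \qquad
C = \A^{\Delta_1}(\Delta^0_1) = \bigcup_{\sigma \in \Delta} C_{\sigma}, \qquad
C_{\sigma} = \A^{\sigma} \times \G_m^{\Delta_1 \setminus \sigma}.
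\]
Then $C$ is the toric variety for $G$ whose cones are spanned by the sets
$\{e_{\rho} \mid \rho \in \sigma\}$ of standard basis vectors. The lattice map
$e_{\rho} \mapsto v_{\rho}$ carries the cone indexed by $\sigma$ onto $\sigma$.
Hence the homomorphism
\[
\phi : G \to T, \qquad \phi(g) = \prod_{\rho} v_{\rho}(g_{\rho}),
\]
extends to a $\phi$-equivariant map $\pi : C \to X$ with
$\pi^{-1}(U_{\sigma}) = C_{\sigma}$. We let $G$ act on $P_j = C \times E_j$ by
$g(x, e) = (gx, \phi(g)e)$.

\begin{lem}\label{lem:Cox}
The map $q_j : P_j \to X_j$, $(x, e) \mapsto [\pi(x), e]$, is a $G$-torsor. The
coordinate $x_{\rho}$, as a section of $L_{P_j}(\epsilon_{\rho})$, has zero scheme
$(V_{\rho})_j$.
\end{lem}
\begin{proof}
The map $q_j$ is $G$-invariant. Over an open subset of $B_j$ where $E_j$ is
trivial, it is the product of $q_1$ with the identity of that subset. So it is
enough to consider $q_1 : C \times T \to X$, $(x, s) \mapsto s^{-1}\pi(x)$, over
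one chart $U_{\sigma}$.

Write $G = G' \times G''$ with $G' = \G_m^{\sigma}$ and
$G'' = \G_m^{\Delta_1 \setminus \sigma}$. The vectors $v_{\rho}$ with
$\rho \in \sigma$ are part of a basis of $M$, so $\phi$ identifies $G'$ with a
direct factor of $T$, say $T = G' \times T''$. We then have
$U_{\sigma} = \A^{\sigma} \times T''$, $C_{\sigma} = \A^{\sigma} \times G''$ and
$\pi(a, 1) = (a, 1)$. Hence $(a, u) \mapsto \left((a, 1), (1, u^{-1})\right)$ is a
section of $q_1$ over $U_{\sigma}$. Translating it by $G$ gives the equivariant map
\[
G \times U_{\sigma} \to C_{\sigma} \times T, \qquad
(g', g'', a, u) \mapsto \left((g'a, g''), \ \phi(g'') \cdot (g', u^{-1})\right).
\]
This is an isomorphism: one recovers first $g''$, then $g'$ and $u$, and then
$a$. So $q_1$ is a trivial torsor over $U_{\sigma}$. Along the section, $x_{\rho}$
equals $a_{\rho}$ if $\rho \in \sigma$ and equals $1$ otherwise. In both cases this
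is the equation of $V_{\rho} \cap U_{\sigma}$.
\end{proof}

\begin{thm}\label{thm:mixed}
For every $j \ge 1$, sending $t_{\rho}$ to $[(V_{\rho})_j]$ gives an isomorphism of
graded $\bL$-algebras
\[
\frac{\bL[t]}
{I_{\Delta} + (t_{\rho}^{nj+1} \mid \rho \in \Delta_1) +
(\theta_{\chi_1}^j, \dots, \theta_{\chi_n}^j)} \xrightarrow{\cong} \Omega^*(X_j).
\]
It takes $\theta_{\chi_i}$ to the pull-back of $s_i \in \Omega^1(B_j)$.
\end{thm}
\begin{proof}
We apply Proposition~\ref{prop:double} to the torsor $P_j \to X_j$, with
$m = \dim X_j = nj$. The variety $P_j$ is obtained from
$\A^{\Delta_1} \times (\A^j)^n$ by removing coordinate subspaces of two kinds.
Those of the first kind are indexed by $J \in \Delta^0_1$. Since $x_{\rho}$ has
weight $\epsilon_{\rho}$, they contribute the relations
$\prod_{\rho \in J} t_{\rho}$. Those of the second kind are the loci where the
$i$-th block of $j$ coordinates vanishes. Each coordinate in this block has
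weight
$\chi_i \circ \phi = \sum_{\rho} \langle \chi_i, v_{\rho} \rangle \epsilon_{\rho}$,
so the block contributes $\ell(\chi_i \circ \phi)^j = \theta_{\chi_i}^j$.

The resulting isomorphism takes $t_{\rho}$ to $c_1(L_{P_j}(\epsilon_{\rho}))$, which
is $[(V_{\rho})_j]$ by Lemma~\ref{lem:Cox}. It takes $\theta_{\chi_i}$ to the first
Chern class of $L_{P_j}(\chi_i \circ \phi)$. This bundle is the pull-back of
$L_{E_j}(\chi_i) = \sO(1)$ from the $i$-th factor of $B_j$, because the projection
$P_j \to E_j$ is $\phi$-equivariant and covers $X_j \to B_j$.
\end{proof}

\section{The Stanley--Reisner presentation}\label{section:SR}

\begin{proof}[Proof of Theorem~\ref{thm:EQ}]
Let $\fm \subset \bL[t]$ be the ideal generated by the variables. By
Theorem~\ref{thm:mixed}, the graded map $\bL[t] \to \Omega^*(X_j)$ is onto, and its
kernel lies between $I_{\Delta}$ and $I_{\Delta} + \fm^j$. Since $\bL$ has no
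elements of positive degree, the $\bL$-span of the homogeneous polynomials of
degree at least $j$ is $\fm^j$. By \eqref{eqn:coniveau}, the image of $\fm^j$ is
therefore $\sF^j\Omega^*(X_j)$. We obtain isomorphisms
\begin{equation}\label{eqn:level}
\bL[t]/(I_{\Delta} + \fm^j) \xrightarrow{\cong} \Omega^*(X_j)/\sF^j\Omega^*(X_j),
\qquad t_{\rho} \mapsto [(V_{\rho})_j],
\end{equation}
which are compatible as $j$ varies.

Call a monomial admissible if its variables are indexed by rays of a common
cone. The left side of \eqref{eqn:level} is the free $\bL$-module on the
admissible monomials of degree less than $j$. Its limit in degree $i$ thus
consists of the homogeneous series of degree $i$ involving only admissible
monomials. This is also the degree $i$ part of $\bL[[t]]/I_{\Delta}$. Indeed, a
homogeneous series lies in $I_{\Delta}$ exactly when it involves no admissible
monomial, as one sees by sorting its terms according to their finitely many
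possible supports. By \eqref{eqn:def}, the limit of \eqref{eqn:level} is the
desired isomorphism $\Psi_X$. It is $S$-linear because each map
\eqref{eqn:level} is so, by the last assertion of Theorem~\ref{thm:mixed}.
\end{proof}

\begin{remk}
The map $\Psi_X$ is the one of \cite{KU}, where the image of $t_{\rho}$ is defined
by its restrictions to orbits and is afterwards identified with the class of
$V_{\rho}$. It is natural for restriction to a subfan, which sets the variables
of the discarded rays equal to zero. In particular,
$\Omega^*_T(U_{\sigma}) = \bL[[t_{\rho} \mid \rho \in \sigma]]$, and comparing the
coefficients of admissible monomials gives
$\Omega^*_T(X) \cong \varprojlim_{\sigma \in \Delta} \Omega^*_T(U_{\sigma})$. So the
description by piecewise power series \cite[Theorem~6.4]{KU}, on which the
original proof rests, is here a consequence of the presentation.
\end{remk}

\section{The ordinary cobordism ring}\label{section:ORD}

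\begin{proof}[Proof of Theorem~\ref{thm:ORD}]
Take $j = 1$ in Theorem~\ref{thm:mixed}, and recall that $X_1 = X$. It remains
only to see that every $\theta_{\chi}$ lies in the ideal generated by
$\theta_{\chi_1}, \dots, \theta_{\chi_n}$. If $\chi = \sum_i b_i \chi_i$, then
$\theta_{\chi} = [b_1]_F \, \theta_{\chi_1} +_F \dots +_F [b_n]_F \, \theta_{\chi_n}$,
which is a power series in the $\theta_{\chi_i}$ without constant term.
\end{proof}

\begin{exm}
We close with a case in which $X$ is not complete and Cox's group $\ker \phi$
is disconnected. Let $n, b \ge 2$, let $f_1, \dots, f_n$ be the basis of $M$ dual
to the $\chi_i$, and put
\[
v_i = f_i \ \ (i < n), \qquad v_n = b f_n - f_1 - \dots - f_{n-1}.
\]
The proper subsets of $\{v_1, \dots, v_n\}$ span the cones of a smooth fan, whose
toric variety is $X = (\A^n \setminus 0)/\mu_b$. Here
$I_{\Delta} = (t_1 \cdots t_n)$, $\theta_{\chi_i} = t_i -_F t_n$ for $i < n$, and
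$\theta_{\chi_n} = [b]_F \, t_n$. The relation $t_i -_F t_n = 0$ is equivalent to
$t_i = t_n$, so Theorem~\ref{thm:ORD} gives
\[
\Omega^*(X) \cong \bL[t_n]/\left(t_n^n, \ [b]_F \, t_n\right).
\]
This agrees with Lemma~\ref{lem:remove}, since $X$ is the complement of the zero
section of $\sO(-b)$ on $\P^{n-1}$.
\end{exm}

\end{document}
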